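# Two Matchings Suffice: Popularity with Arbitrary Weights and Ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-sided market need not have a popular matching once some voters count more than others or preferences have ties. We prove that there are always two matchings that together win or tie a weighted vote against every matching. This determines the popular dimension of the marriage problem, which was known to be 2 or 3. More generally, some $k$ matchings beat every rival by the ratio $k-1$ to $1$, and this ratio is optimal. The same holds among perfect, maximum-size or minimum-cost matchings. Finding a popular pair is PPAD-complete, even with strict preferences and bounded integer weights. For unweighted voters with arbitrary ties it takes polynomial time.

## 1. Introduction

### 1.1 Definitions

An *instance* is a bipartite graph on $V=A\cup B$, possibly with loops added. Each vertex $v$ has a weight $w_v\ge0$ and a weak order $\succeq_v$ on the set $\delta(v)$ of its incident edges. Put $n=|V|$ and $W=\sum_v w_v$.

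An *outcome* $N$ is an edge set containing exactly one edge $N(v)$ of each $\delta(v)$. We assume that an outcome exists. In a *marriage instance*, every vertex has a loop as its unique last choice. The loop means being unmatched, so the outcomes are the ordinary matchings.

For a collection $\mathcal M$ of outcomes, let $\mathcal M(v)$ be a best edge that $v$ receives in a member of $\mathcal M$. Define

$$\phi(N,\mathcal M)=\sum_{v:\,N(v)\succ_v\mathcal M(v)}w_v,\qquad \phi(\mathcal M,N)=\sum_{v:\,\mathcal M(v)\succ_v N(v)}w_v .$$

The collection is *popular* if $\phi(\mathcal M,N)\ge\phi(N,\mathcal M)$ for every outcome $N$. A popular collection of size one is a popular matching. The *popular dimension* of a class of instances is the least $k$ such that every instance in the class has a popular collection of size at most $k$.

### 1.2 Previous results

In marriage instances with unit weights and strict preferences, stable matchings are popular (Gärdenfors [11]). Existence fails when only one side votes [1]. Kavitha [14] studied markets biased towards one side. She gave a linear-time algorithm for finding, if one exists, a *fully popular* matching, which is popular both among all vertices and among $A$ alone.

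Heeger and Cseh [12] showed that deciding whether a popular matching exists is NP-complete for weighted voters, even if the weight is constant on each side. They gave a polynomial algorithm when the ratio of the two side weights exceeds 3. With ties, the problem is NP-complete already for unit weights [2].

This raises the question of how many matchings are needed to restore existence. It follows the study of Condorcet winning sets by Elkind, Lang and Saffidine [7]. The best previous results are these.

* Connor, Langevin, Ndiaye, Totschnig, Vasishta and Vetta [4] proved that the popular dimension is 2 when only one side votes. For marriage instances they found a popular set of **three** matchings in polynomial time. They left open whether the dimension is 2 or 3 with weights, with ties, and with both.
* Kavitha, Matuschke and Schmidt-Kraepelin [15] proved the bound 2 for unweighted one-sided preferences under a matroid constraint. They left open the maximum-cardinality regime, which includes perfect matchings.
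* For general elections, the bounds 6 [3] and 5 [18] are known under strict rankings. They do not give popular sets here, since voters are indifferent between many matchings and indifferent voters abstain.

### 1.3 New results

**Theorem 1.** For every instance and every $k\ge2$ there is a collection $\mathcal M$ of at most $k$ outcomes such that

$$\phi(\mathcal M,N)\ \ge\ (k-1)\,\phi(N,\mathcal M)\qquad\text{for every outcome }N.$$

For no $k$ can the factor $k-1$ be increased.

**Corollary 2.** The popular dimension of the marriage problem is exactly 2 with weights, with ties, and with both. A popular pair also exists when the pair and its rivals are all restricted to maximum-size matchings, or to minimum-cost matchings for given edge costs. In particular this holds for perfect matchings, when there is one.

Call a pair $\mathcal M$ *undominated* if $\phi(N,\mathcal M)\le W/2$ for every $N$. Every popular pair is undominated.

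**Theorem 3.** For rational weights, finding a popular pair is PPAD-complete. It is PPAD-hard even to find an undominated pair in a marriage instance with strict preferences and weights in $\{0,1,\dots,197\}$.

For weighted marriage instances the picture is therefore complete:

| Size of popular set | Always exists? | Complexity |
|---|---|---|
| 1 | no | existence is NP-complete [12] |
| 2 | **yes (Theorem 1)** | **search is PPAD-complete (Theorem 3)** |
| 3 | yes [4] | search is polynomial [4] |

Two natural cases are tractable. The second is the setting of [14].

**Theorem 4.** Consider marriage instances.

(a) With unit weights and arbitrary ties, a popular pair can be found in polynomial time.

(b) With strict preferences, one can find in linear time a single pair that is popular under every weighting that gives $\alpha$ to each vertex of $A$ and $\beta$ to each vertex of $B$, where $\alpha\ge\beta\ge0$. In particular, a fully popular pair always exists.

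Our proofs use bipartiteness. The corresponding question for roommates instances with weights or ties [4, 15] remains open.

**Method.** For Theorem 1 we put a fictitious payment on each edge, made by one endpoint to the other. Each voter demands $k$ edges. For $k-1$ of them it only maximizes its income. For the last one it takes its favourite edge among those that lose at most $kw_v$ in income. Market-clearing payments then certify popularity, and total unimodularity makes the allocation integral.

Dual certificates of popularity go back to [16]. A different market with ordinal preferences was used for committee selection in [18]. Rounding equilibria by unimodularity is a standard idea for indivisible goods [5].

## 2. Existence

Assume first that the weights are integers. Let $E$ be the set of non-loop edges, and put

$$\eta=\frac1{4n},\qquad R=k(W+1)+3,\qquad \varepsilon=\frac1{2R(|E|+1)} .$$

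### 2.1 Demands

Let $q\in[-R,R]^E$. For $e=ab$ with $a\in A$ and $b\in B$, define the incomes $q_a(e)=q_e$ and $q_b(e)=-q_e$. A loop gives income 0. Every outcome $N$ satisfies

$$\sum_v q_v(N(v))=0. \tag{1}$$

Let $q_v^*=\max_{e\in\delta(v)}q_v(e)$. Since an outcome exists, (1) gives $\sum_v q_v^*\ge0$. The *regret* of an edge is $r_v(e)=q_v^*-q_v(e)\ge0$.

For $t\in\delta(v)$, let $g_v(t)$ be the largest of the numbers

$$0,\qquad r_v(t)-kw_v,\qquad kw_v-r_v(f)\ \ (f\succ_v t),\qquad r_v(t)-r_v(f)\ \ (f\sim_v t).$$

Some $t$ has $g_v(t)=0$. Indeed, among the edges with regret at most $kw_v$, take a most preferred one, breaking ties by least regret. Define the nonempty sets

$$T_v=\{t\in\delta(v):g_v(t)<\eta\},\qquad S_v=\{e\in\delta(v):r_v(e)<\eta\}.$$

A *bundle* for $v$ is a multiset consisting of one edge of $T_v$ and $k-1$ edges of $S_v$.

Let $\gamma_v(f,t)$ be $k-1$, $0$ or $-1$ according as $f\succ_v t$, $f\sim_v t$ or $f\prec_v t$.

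**Lemma 5.** Consider a bundle for $v$ with distinguished edge $t\in T_v$, and let $\bar q_v$ be the mean income of its $k$ edges. Then every $f\in\delta(v)$ satisfies

$$w_v\gamma_v(f,t)+q_v(f)\le\bar q_v+2\eta .$$

*Proof.* The mean regret $\bar r=q_v^*-\bar q_v$ is at most $(r_v(t)+(k-1)\eta)/k$. Hence $\bar r\le w_v+\eta$ and $\bar r\le r_v(t)+\eta$. We must show that $w_v\gamma_v(f,t)+\bar r\le r_v(f)+2\eta$.

* If $f\succ_v t$, the left side is at most $kw_v+\eta$, and $r_v(f)\ge kw_v-\eta$.
* If $f\sim_v t$, the left side is at most $r_v(t)+\eta$, and $r_v(f)\ge r_v(t)-\eta$.
* If $f\prec_v t$, the left side is at most $\eta$. ∎

### 2.2 Clearing the market

**Lemma 6.** There are payments $q$ and a bundle for each vertex such that every edge of $E$ has the same multiplicity in the bundles of its two endpoints.

*Proof.* Write $x_+=\max(x,0)$. For $e\in\delta(v)$ define the fractional demands

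$$\alpha_v(e)=\frac{(\eta-g_v(e))_+}{\sum_{f\in\delta(v)}(\eta-g_v(f))_+},\qquad \beta_v(e)=\frac{(k-1)(\eta-r_v(e))_+}{\sum_{f\in\delta(v)}(\eta-r_v(f))_+}.$$

Both denominators are at least $\eta$, so these functions are continuous in $q$. The vector $\alpha_v$ is supported on $T_v$ and has sum 1. The vector $\beta_v$ is supported on $S_v$ and has sum $k-1$.

Put $d_v=\alpha_v+\beta_v$. For $e=ab$ with $a\in A$, let $\xi_e=d_b(e)-d_a(e)$. The definitions of $T_v$ and $S_v$ give $\sum_e d_v(e)r_v(e)\le kw_v+k\eta$. Therefore, for every $q$,

$$q\cdot\xi=-\sum_v\sum_e d_v(e)q_v(e)=-k\sum_v q_v^*+\sum_v\sum_e d_v(e)r_v(e)\le k(W+1). \tag{2}$$

Let $F(q)$ be the coordinatewise truncation of $q+\xi$ to $[-R,R]^E$. By Brouwer's theorem there is a $q$ with $\|F(q)-q\|_\infty\le\varepsilon$. Fix any such $q$.

If coordinate $e$ is not truncated, then $|\xi_e|\le\varepsilon$. If it is truncated, then $|q_e|\ge R-1$ and $q_e$ has the sign of $\xi_e$. In both cases $q_e\xi_e\ge(R-1)|\xi_e|-2R\varepsilon$. Summing and using (2),

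$$\|\xi\|_1\le\frac{k(W+1)+1}{R-1}<1. \tag{3}$$

Keep $q$, and hence all $T_v$ and $S_v$, fixed. Consider the linear program with nonnegative variables $\alpha_v(e)$ for $e\in T_v$, $\beta_v(e)$ for $e\in S_v$, and $\xi_e^+,\xi_e^-$ for $e\in E$. Absent variables are read as zero. It minimizes $\sum_e(\xi_e^++\xi_e^-)$ subject to

$$\sum_e\alpha_v(e)=1,\qquad \sum_e\beta_v(e)=k-1\qquad(v\in V),$$

$$\alpha_b(e)+\beta_b(e)-\alpha_a(e)-\beta_a(e)-\xi_e^++\xi_e^-=0\qquad(e=ab\in E).$$

Negate the two equations of each $v\in B$. Every column then has at most one $+1$, at most one $-1$, and no other nonzero entry. So the matrix is totally unimodular and there is an integral optimum. By (3) its value is less than 1, so it is 0. This optimum gives the bundles. ∎

### 2.3 Proof of Theorem 1

The bundles of Lemma 6 form a multigraph in which every vertex lies on exactly $k$ edges, with loops counted once. By König's theorem, its non-loop edges have a proper $k$-edge-colouring. At each vertex, give the missing colours to the loops. The colour classes are outcomes $M_1,\dots,M_k$. Let $\mathcal M$ be their collection.

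Averaging (1) over these outcomes gives $\sum_v\bar q_v=0$. If $t_v$ is the distinguished edge of $v$'s bundle, then $\mathcal M(v)\succeq_v t_v$. For any outcome $N$, Lemma 5 and (1) now give

$$
\begin{aligned}
(k-1)\phi(N,\mathcal M)-\phi(\mathcal M,N)&=\sum_v w_v\gamma_v(N(v),\mathcal M(v))\le\sum_v w_v\gamma_v(N(v),t_v)\\
&\le\sum_v\bigl(\bar q_v-q_v(N(v))+2\eta\bigr)=\tfrac12 .
\end{aligned}
$$

The left side is an integer, so it is at most 0.

Rational weights reduce to integer weights by scaling. For real weights, take rational weights converging to them. There are finitely many collections, so one of them works along a subsequence, and hence in the limit.

**Optimality.** Take $km+1$ agents of weight 1 and equally many houses of weight 0. All agents rank all houses in the same strict order. Given $k$ matchings $\mathcal M$, sort the agents by their best house, with unmatched agents last.

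At most $kj$ agents receive one of the first $j$ houses. So for $j=1,\dots,m$, the agent in position $kj+1$ strictly prefers house $j$. Assign these houses accordingly and extend to a perfect matching $N$. Then $\phi(N,\mathcal M)\ge m$ and $\phi(\mathcal M,N)\le(k-1)m+1$. Let $m\to\infty$. ∎

**Proof of Corollary 2.** Take $k=2$. The lower bound 2 in all three cases is in [4]. For the restricted versions, note that the matching polytope, written with loops, is $\{x\ge0:\ x(\delta(v))=1\ \text{for all }v\}$. The optimal matchings for a linear objective are the vertices of a face, and each face is obtained by setting some coordinates to zero. Delete those edges and loops and apply Theorem 1. ∎

**Membership in PPAD.** Let $k=2$ and scale the weights to integers. The map $F$ is computable in polynomial time at rational points. It has a Lipschitz constant of polynomial bit length, because its denominators are at least $\eta$. For such maps, finding $q$ with $\|F(q)-q\|_\infty\le\varepsilon$, with $\varepsilon$ given in binary, is in PPAD [8]. The proof above turns any such $q$ into a popular pair in polynomial time.

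## 3. PPAD-hardness

### 3.1 A system of threshold equations

We reduce from Pure-Circuit, which Deligkas, Fearnley, Hollender and Melissourgos [6] proved PPAD-complete. An instance consists of nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. We must assign values in $\{0,1,\bot\}$ to the nodes so that the following hold.

* **NOR$(x,y\to o)$.** If both inputs are 0, the output is 1. If some input is 1, the output is 0.
* **PURIFY$(x\to o_1,o_2)$.** At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

We may assume that each node is an input of at most one gate. Otherwise, distribute its value through a tree of PURIFY gates. This copies values in $\{0,1\}$ faithfully, which is all that the original gates require.

Let $\operatorname{clip}(t)=\min(1,\max(0,t))$. For each node $x$, introduce variables $z_x,z_{x'}\in[0,1]$ and the equation $z_{x'}=\operatorname{clip}(z_x)$. For the gates, introduce the equations

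$$\text{NOR:}\quad z_o=\operatorname{clip}\bigl(3(1-z_{x'})+3(1-z_{y'})-4\bigr),$$

$$\text{PURIFY:}\quad z_{o_1}=\operatorname{clip}(5z_{x'}-1),\qquad z_{o_2}=\operatorname{clip}(5z_{x'}-3).$$

Suppose all equations hold within $1/100$. Give $x$ the value 0 if $z_x\le0.1$, the value 1 if $z_x\ge0.9$, and $\bot$ otherwise. Substitution verifies the gate conditions for inputs in $\{0,1\}$. In a PURIFY gate, $o_1$ gets 1 if $z_{x'}\ge0.4$, and $o_2$ gets 0 if $z_{x'}\le0.6$. So this assignment solves the circuit.

Represent each coefficient by that many parallel *wires*. A *positive* wire leaving $g$ carries $z_g$, and a *negative* wire carries $1-z_g$. Each equation then reads

$$z_h=\operatorname{clip}\bigl(\text{total carried by the wires entering }h\ -\ \theta_h\bigr),\qquad\theta_h\in\{0,1,3,4\}. \tag{4}$$

Each index has at most 6 entering and at most 10 leaving wires. Every wire joins a primed and an unprimed index, and no two wires are antiparallel. It remains to solve (4) within $1/100$.

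### 3.2 The construction

We build one *market* for each index. A market is a list of houses that all its buyers rank in the same order. Extra buyers near the top push the other buyers down the list, which raises prices at several places at once. Some houses at those places are themselves buyers elsewhere, and their own price decides which market they enter.

Place the houses of unprimed markets in $A$ and those of primed markets in $B$. Add one *dump* market on each side, with no wires. Let $\mu$ be the number of markets, and set

$$K=800\mu+2,\qquad m=7200K,\qquad \rho=m\cdot(\text{number of wires}),\qquad T=9(K+400\rho).$$

**Houses.** A market's list is laid out on slots $1,2,3,\dots$. A *plain house* has weight 0 and occupies two consecutive slots. A *reader* is a house that occupies one slot.

Number the wires leaving $g$ by $i=1,2,\dots$, so that $i\le10$. For wire $i$, market $g$ has a *block* of $m$ readers of weight $199-2i$, in the slots

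$$4T(i+1)+\theta_g m+1,\ \dots,\ 4T(i+1)+(\theta_g+1)m .$$

Note that $(\theta_g+1)m\le T$. There are $\rho$ readers in total.

Fill all other slots with plain houses until the list has $W^2$ houses. This is well defined, because the gaps have even length and the total weight $W$ does not depend on the number of plain houses. The first $T$ houses, which are all plain, form the *front* of the market.

**Buyers.** There are three kinds. A buyer always ranks the houses of one market in list order.

1. For $i=0,\dots,11$, each market has $4T$ *background buyers* of weight $100-2i$. Their preference list is the whole market.
2. Each reader is also a buyer. Suppose its wire enters $h$, and let $d$ be the dump on the side of $h$. Its *first* and *second* markets are $(d,h)$ for a positive wire and $(h,d)$ for a negative wire. It ranks the front of its first market, then all of its second market, then its guard. Last, in any order, come the buyers that list it as a house.
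3. Each reader $v$ has a private *guard* $\hat v$ of weight 50. The guard ranks $v$ first, followed by the whole dump on the side of $v$.

Plain houses rank their neighbours in any strict order. Background buyers lie opposite their market, and guards lie opposite their reader. The graph is bipartite, and it is simple because no wires are antiparallel. It has polynomial size and weights at most 197.

Let $\mathcal M$ be any undominated pair. A buyer is *seated* at a house if that house is its best partner in $\mathcal M$ and belongs to one of the market segments of its list. In particular, a guard matched to its reader is not seated. For each non-dump market $g$, let $X_g$ be the number of readers seated in $g$, and put

$$z_g=\operatorname{clip}(X_g/m-\theta_g).$$

We will show that these values satisfy (4) within $1/100$.

### 3.3 Prices and defects

Give each edge a value equal to the total weight of those endpoints that strictly prefer it to their best edge in $\mathcal M$. Every matching has value at most $W/2$. By bipartite matching duality, there is a vector $p\ge0$ with $\sum_v p_v\le W/2$ such that $p_u+p_v$ is at least the value of each edge $uv$.

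In a market with houses $h_1,h_2,\dots$, put $\pi_0=200$ and $\pi_j=\min(\pi_{j-1},p_{h_j})$. Call $\pi(h_j)=\pi_j$ the *price* of $h_j$. Prices are nonincreasing along the list.

Define payments $c$ and a slightly larger vector $p'$ as follows.

* For a buyer $u$ seated at $h_j$, let $c_u=\pi_j$ and $p'_u=p_u+\pi_{j-1}-\pi_j$.
* For an unseated buyer $u$, let $c_u=0$ and $p'_u=p_u+1/W$.
* For a plain house $h$, let $p'_h=p_h$.

Let $\ell(h)\le2$ be the number of buyers seated at $h$. The increments of seated buyers telescope to at most 400 per market, and there are at most $W$ buyers. Hence

$$2\sum_v p'_v-W\le K. \tag{5}$$

Every buyer $u$, other than a guard matched to its reader, satisfies

$$p'_u+c_u\ge w_u. \tag{6}$$

To see this, suppose first that $u$ is seated at $h_j$. It strictly prefers $h_1,\dots,h_{j-1}$, and $w_u\le200$, so $p_u\ge w_u-\pi_{j-1}$. If $u$ is unseated, it strictly prefers all $W^2$ houses of some market, and one of these has $p_h\le1/W$.

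We now define *defects*. For a plain house $h$ and a background buyer $u$, let

$$\Delta_h=2p'_h-\ell(h)\pi(h),\qquad \Delta_u=2p'_u-w_u+c_u .$$

Since $p'_h\ge\pi(h)$ and $p'_u\ge\max(0,w_u-c_u)$,

$$\Delta_h\ge(2-\ell(h))\pi(h)\ge0,\qquad \Delta_u\ge|w_u-c_u|. \tag{7}$$

The defect of a reader $v$ includes its guard:

$$\Delta_v=\bigl(2p'_v-w_v+c_v-\ell(v)\pi(v)\bigr)+\bigl(2p'_{\hat v}-50+c_{\hat v}\bigr).$$

The payments $c$ cancel against the terms $\ell\pi$. So by (5), **the sum of all defects is at most $K$.**

For a reader $v$, write $\pi=\pi(v)$ and recall that $p'_v\ge\pi$. We use (6) and the fact that $v$ has at most two partners.

(i) Suppose $v$ is seated and not matched to $\hat v$. Then $\ell(v)\le1$, and

$$\Delta_v\ge(p'_v-\pi)+(p'_v+c_v-w_v)+(1-\ell(v))\pi,$$

where all three terms are nonnegative.

(ii) Suppose $v$ is seated and matched to $\hat v$. Then $\ell(v)=0$ and $\Delta_v\ge\pi-50$.

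(iii) Suppose $v$ is unseated and matched to $\hat v$. Then $\ell(v)\le1$ and $p'_v\ge w_v$, so $\Delta_v\ge w_v-\pi-50$.

(iv) Suppose $v$ is unseated and not matched to $\hat v$. Both endpoints strictly prefer $v\hat v$, so $p'_v+p'_{\hat v}\ge w_v+50$. Also $p'_v\ge w_v$ and $p'_{\hat v}+c_{\hat v}\ge50$. Thus $\Delta_v\ge w_v+50-2\pi$.

In every case $\Delta_v\ge-400$. Call a plain house, background buyer or reader *good* if its defect is less than $1/4$, and *bad* otherwise.

### 3.4 Locating the prices

Fix a market. Let $\sigma(\lambda)$ be the number of slots occupied by its houses of price greater than $\lambda$. These slots form an initial segment. Let $\nu(\lambda)$ be the number of its background buyers of weight greater than $\lambda$.

Call $\lambda\ge1$ *regular* if its distance from every background weight is at least $1/4$. For regular $\lambda$, (7) gives two facts.

* **(F1)** A good plain house of price greater than $\lambda$ seats exactly two buyers.
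* **(F2)** A good background buyer is seated at a price greater than $\lambda$ if and only if its weight exceeds $\lambda$.

**Lemma 7.** In every market, the last house of the front has price in $(99.75,\,100.25]$. If $a=100-2i$, every reader in block $i$ has price in $(a-\tfrac94,\ a+\tfrac14]$.

*Proof.* The defects of plain houses and background buyers are nonnegative and sum to at most $K+400\rho$. So at most $4(K+400\rho)$ of them are bad.

For regular $\lambda$, count the buyers seated at prices greater than $\lambda$ in two ways, using (F1) and (F2). Each bad plain house or background buyer causes an error of at most 2. Readers as houses, readers as buyers, and guards cause a total error of at most $3\rho$. Hence

$$|\sigma(\lambda)-\nu(\lambda)|\le8(K+400\rho)+3\rho<T .$$

The front ends at slot $2T$, while $\nu(100.25)=0$ and $\nu(99.75)=4T$. This proves the first claim.

Block $i$ lies in the slots $(4T(i+1),\,4T(i+1)+T]$, while $\nu(a+\frac14)=4Ti$ and $\nu(a-\frac94)=4T(i+2)$. This proves the second. ∎

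Thus every reader has $77<\pi<99$ and $w_v\ge179$. In cases (ii)–(iv) its defect therefore exceeds 1. All defects are now known to be nonnegative, so **at most $4K$ objects are bad.** This bound does not depend on $m$ or $T$.

A good reader $v$ in block $i$ falls under case (i) and has weight $a+99$, where $a=100-2i$. Therefore

$$\ell(v)=1,\qquad p'_v<\pi(v)+\tfrac14,\qquad \bigl|c_v-(a+99-\pi(v))\bigr|<\tfrac14 . \tag{8}$$

By Lemma 7, it follows that $c_v>98.5$.

### 3.5 The wires carry the right values

Fix block $i$ of a non-dump market $g$. Put $a=100-2i\le98$, and let $\lambda\in\{a-\frac14,\ a-\frac74\}$. Then $\lambda$ is regular and $\nu(\lambda)=4T(i+1)$.

Repeat the double count of Lemma 7. No guards are seated in $g$. Every good reader on the list of $g$ seats exactly one buyer. Every good reader seated in $g$ pays more than $98.5>\lambda$. Each bad object causes an error of at most 2. Thus

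$$|\sigma(\lambda)-4T(i+1)-X_g|\le8K .$$

By the position of the block, the number of its readers with price greater than $\lambda$ is within $8K$ of $mz_g$.

Call a reader in this block *expensive* if its price exceeds $a-\frac14$, and *cheap* if its price is at most $a-\frac74$. The block has at least $mz_g-12K$ good expensive readers and at least $m(1-z_g)-12K$ good cheap readers.

A good expensive reader pays less than $99.5$, by (8). All front houses cost more than $99.75$. So it is seated in its second market.

A good cheap reader $v$ is seated in its first market. Otherwise it would strictly prefer the entire front of that market, which by Lemma 7 contains a house $h$ with $p_h\le100.25$. Then

$$p'_v\ge a+99-100.25\ge\pi(v)+\tfrac12,$$

contradicting (8).

The block has $m$ readers. So the numbers seated in its second and first markets are within $12K$ of $mz_g$ and $m(1-z_g)$, respectively. For either sign of the wire, the number seated in its target is therefore within $12K$ of $m$ times the value that the wire carries.

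At most six wires enter any index $h$. Hence $X_h/m$ is within $72K/m=1/100$ of the total carried into $h$. Since clip is 1-Lipschitz, (4) holds within $1/100$. Together with the membership proof in Section 2, this proves Theorem 3. ∎

## 4. Polynomial cases

### 4.1 Unit weights with ties

We use Fleiner's matroid kernel theorem [9]. Given two matroids on one ground set, each with a strict order on the elements, one can find in polynomial time a common independent set $C$ with the following property. Every element outside $C$ is spanned, in at least one of the matroids, by elements of $C$ that are better in that matroid's order.

The levels below adapt the promotion idea of Király [17] and Kavitha [13].

For each ordered pair $(u,v)$ of distinct adjacent vertices and each *level* $j\in\{0,\dots,n+1\}$, create a contract $(u,v,j)$. It is a *purchase* for $u$ and a *sale* for $v$. Level $n+1$ is *high*, and the others are *low*. Each vertex also has a dummy purchase, which stands for its loop.

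A vertex may hold at most two contracts, of which at most one is a purchase. This is a laminar matroid. The vertex ranks its contracts as follows, breaking remaining ties arbitrarily.

1. First come high sales, ordered by its preference for the buyer.
2. Next come purchases, ordered by its preference for the seller, and then with lower levels first. The dummy is the last purchase.
3. Last come low sales, with higher levels first.

Take the direct sum of these matroids on each side, treating the other side's dummies as free elements. Let $C$ be a kernel. Every contract outside $C$ is *dominated* at one of its vertices. This means that the vertex holds two better contracts, or that the contract is a purchase for it and it holds a better purchase.

The edges underlying the non-dummy contracts of $C$ form a bipartite graph of maximum degree at most 2. Split it into two matchings $\mathcal M$. We show that $\mathcal M$ is popular.

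Let $I$ be the set of vertices holding no purchase. Their dummies are dominated, so each of them holds two high sales. Every other vertex holds at most one sale.

There are at most $n$ non-dummy contracts in $C$, so some low level $j^*$ is unused. Let $U$ be the set of vertices with a sale above level $j^*$, and let $X$ be the set with a purchase above level $j^*$. Then $I\subseteq U$ and $I\cap X=\emptyset$. Counting the contracts above level $j^*$ gives

$$|X|=|U|+|I|. \tag{9}$$

We need two consequences of the kernel property.

**(A)** *If $u\notin I$ strictly prefers $v$ to its seller (or to its loop, if it holds the dummy), then $v\in I$ and $v$ weakly prefers its buyers to $u$.*

The contract $(u,v,n+1)$ is better than $u$'s purchase, so it lies outside $C$ and is not dominated at $u$. Hence $v$ holds two better contracts. These must be high sales to buyers that $v$ weakly prefers to $u$.

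**(B)** *If $u\in X$ is indifferent between $v$ and its seller, then $v\in U$.*

The contract $(u,v,j^*)$ is better than $u$'s purchase, so $v$ holds two better contracts. One of them is a sale of level at least $j^*$. Its level exceeds $j^*$, because $j^*$ is unused.

Using brackets for indicators, put

$$y_u=[u\in I]+[u\in U]-[u\in X],\qquad s_u(v)=[u\in I]+[v\in U]-[u\in X].$$

Then $s_u(v)+s_v(u)=y_u+y_v$, and $\sum_u y_u=0$ by (9). Let $\operatorname{vote}_u(v)\in\{1,0,-1\}$ be $u$'s vote for $uv$ against $\mathcal M(u)$. We claim that every non-loop edge satisfies

$$\operatorname{vote}_u(v)+\operatorname{vote}_v(u)\le y_u+y_v. \tag{10}$$

Suppose the hypothesis of (A) holds at one endpoint, say $u$. Then the left side is at most 1, while $s_u(v)\ge0$ and $s_v(u)\ge1$.

Otherwise, each endpoint satisfies $\operatorname{vote}_u(v)\le s_u(v)$:

* If $u\in I$, then $s_u(v)\ge1$.
* If $u$ is indifferent between $v$ and its seller, its vote is at most 0, and $s_u(v)\ge0$ by (B).
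* If $u$ prefers its seller, its vote is $-1\le s_u(v)$.

This proves (10).

A vertex left unmatched by a rival $N$ votes at most 0, and it votes $-1$ if it lies in $X$. So its vote is at most $y_u$. Summing over $N$ gives

$$\phi(N,\mathcal M)-\phi(\mathcal M,N)\le\sum_u y_u=0 .$$

This proves Theorem 4(a). ∎

### 4.2 Fully popular pairs

Let preferences be strict. Give each vertex of $A$ capacity 1 and each vertex of $B$ capacity 2. Compute a stable assignment by deferred acceptance [10], and split it into two matchings $\mathcal M$. This takes linear time. Let $N$ be any matching.

By stability, if one endpoint of an edge of $N$ strictly prefers $N$ to $\mathcal M$, then the other strictly prefers $\mathcal M$ to $N$. So $\mathcal M$ is popular with unit weights.

Now count only the votes of $A$, as in [4, 15]. Suppose exactly $r$ agents in $A$ prefer $N$. By stability, their $r$ partners in $N$ are full in the assignment, so these partners hold $2r$ agents in total. None of those $2r$ agents keeps its partner in $N$, so none is indifferent. At most $r$ of them prefer $N$, so at least $r$ prefer $\mathcal M$. Thus $\mathcal M$ is also popular when only $A$ votes.

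The vote margin for side weights $\alpha\ge\beta\ge0$ is $\beta$ times the first margin plus $\alpha-\beta$ times the second. This proves Theorem 4(b). ∎
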